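\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short proofs of the tight bounds for stream decodable codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code is stream decodable if a receiver with $s$ bits of memory can make one pass over a corrupted codeword and write out the $n$-bit message in order. Gupta, Guruswami and Singhal showed that the optimal length of such a code is roughly $n^2/s$. We give simpler proofs of both directions of this theorem, and of their companion result on linear functions.
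\begin{enumerate}[label=(\arabic*)]
\item Length roughly $n^2/s$ suffices against a $\frac14-\eps$ fraction of errors. The decoder applies one voting rule throughout, and is analyzed by estimating two expectations.
\item Length $\Omega(n^2/s)$ is necessary. The proof is a counting argument and an averaging step. It also covers inverse-polynomial success probability, as they conjectured.
\item Near-linear length suffices for computing a private linear function. The proof uses no local decoding, and improves the length for space $(\log n)^t$ from $n^{1+O(1/\sqrt t)}$ to $n^{1+O(1/t)}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Suppose Alice sends a long list of instructions to Bob over a channel that flips a constant fraction of the bits adversarially. Bob sees each bit once and has far too little memory to store the list, but he must carry out the instructions in order. He cannot wait for the end of the transmission before decoding, and he cannot take back an instruction once he has acted on it. How long must Alice's transmission be?

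Gupta, Guruswami and Singhal~\cite{GGS} answered this question up to lower-order factors: for $n$ message bits and $s$ bits of memory, the length is about $n^2/s$. This paper gives a shorter route to their answer.

\medskip\noindent\textbf{The construction.}
The decoder of~\cite{GGS} works in two phases. It first learns some random codeword bits exactly, using a local corrector that reports confidences. It then uses some of these bits to recognize lightly corrupted parts of the stream, and the others as advice for a local list decoder. We show that these bits never have to be learned. Bob simply tallies what he receives at a few random places, and uses the tallies to weigh the candidates produced by list decoding. This removes the first phase, the local corrector, the test for light corruption, and the tail bound for limited independence.

\medskip\noindent\textbf{The lower bound.}
The proof in~\cite{GGS} isolates the memory states from which Bob is unlikely to err, bounds unions of their output sets, and greedily builds one set that nearly contains all of them. We cut the message into fixed windows instead. One union bound over all memory states then replaces these three steps.

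\medskip\noindent\textbf{Linear functions.}
When Bob wants only one linear function of the message, \cite{GGS} use a tensor power of a locally decodable code, with query sets arranged to overlap little. We use a tensor power of a Reed--Solomon code and a recursion that does not branch.

\subsection{The model definition}

We use the model of~\cite{GGS}. A \emph{$(\rho,m,s)$-stream coding scheme} with success probability $\theta$ has two parts, both running in time $\poly(n)$.
\begin{itemize}[itemsep=0ex]
\item A deterministic encoder $\enc:\{0,1\}^n\to\{0,1\}^m$.
\item A randomized decoder $\dec$ with $s$ bits of memory, which reads its input once in order and writes from left to right on a write-only tape. For all $x$, and all $z$ at Hamming distance less than $\rho m$ from $\enc(x)$, it writes $x$ on input $z$ with probability at least $\theta$.
\end{itemize}
In a scheme \emph{for linear functions}, the decoder also has read-only access to a vector $\ell\in\F_2^n$ that the encoder does not know. It must write $\ell\cdot x \bmod 2$ instead of $x$.

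\subsection{Our results}

The first two theorems make up the tight bound. They correspond to Theorems~1.1 and~1.2 in the arXiv version of~\cite{GGS}. Since a reliable scheme has $m\ge n$, we take $s\le n$ in the constructions.

\begin{theorem}\label{thm:upper}
There are constants $C,c$ such that, for each fixed $\eps>0$, the following schemes exist with success probability $1-n^{-\omega(1)}$.
\begin{itemize}[itemsep=0ex]
\item For $s=(\log n)^t$ with constant $t>C$, a $(\frac14-\eps,\ n^{2+c/t},\ s)$-stream coding scheme.
\item For $s=(\log n)^{\omega(1)}$, a $(\frac14-\eps,\ n^{2+o(1)}/s,\ s)$-stream coding scheme.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $0<\rho\le1$ and $s\ge\log n$. Every $(\rho,m,s)$-stream coding scheme with success probability at least $2^{-\min\{s,n/2\}}$ has $m\ge \rho n^2/(4096s)$.
\end{theorem}

The lower bound in~\cite{GGS} assumes success probability $1-1/(2n^2)$, and its authors conjectured that $1/\poly(n)$ is enough. The conjecture follows from Theorem~\ref{thm:lower} after increasing $s$ by a constant factor.

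The last theorem implies Theorem~1.3 of~\cite{GGS}, which has $c/\sqrt t$ in place of $c/t$.

\begin{theorem}\label{thm:linear}
There are constants $C,c$ such that, for each fixed $\eps>0$, the following schemes for linear functions exist with success probability $1-n^{-\omega(1)}$.
\begin{itemize}[itemsep=0ex]
\item For $s=(\log n)^t$ with constant $t>C$, a $(\frac14-\eps,\ n^{1+c/t},\ s)$-stream coding scheme.
\item For $s=\Omega(n^\delta)$ with constant $\delta>0$, a $(\frac14-\eps,\ O(n),\ s)$-stream coding scheme.
\end{itemize}
\end{theorem}

No lemma of~\cite{GGS} is used. Beyond elementary probability and algebra, we need only the two classical Reed--Solomon decoders stated in Section~\ref{sec:prelims}.

\subsection{Discussion and further directions}

Two questions from~\cite{GGS} are left untouched. One is whether the lower-order factors in the lengths can be removed. The other is whether the quadratic lower bound persists when Bob outputs only the final bit of a small-space streaming computation on $x$.

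\subsection{Related work}

\noindent\textbf{Codes for streams.}
Gupta and Zhang~\cite{GZ} introduced error correction for small-space streaming computation, along with decoding with confidences. Sending many copies of a concatenated Reed--Muller codeword is their idea. The closest work is~\cite{GGS}, which contains the only earlier proofs of these bounds that we know. From it we keep the idea of gathering evidence at random positions until it passes one half, the counting argument and shifted erasure schedule of the lower bound, and recursive decoding of a tensor code.

\medskip\noindent\textbf{Local list decoding.}
Decoding along quadratic curves goes back to Gemmell and Sudan~\cite{GS92}. Selecting a list element by its value at a random point is the advice technique of Arora and Sudan~\cite{AS} and of Sudan, Trevisan and Vadhan~\cite{STV}, who also concatenate with the Hadamard code. Our change is to use a running tally in place of a known value.

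\medskip\noindent\textbf{Sum-check and soft decoding.}
Writing an inner product as the sum of a product of low-degree extensions is standard in the sum-check protocol~\cite{LFKN}; see~\cite{Meir} for the tensor code view and~\cite{CTY} for its use with streams. Turning confidence into random erasures is the randomized form of Forney's generalized minimum distance decoding~\cite{Forney}, and also appears in~\cite{GGS}.

\section{Overview of techniques}

\subsection{The near-quadratic construction}

Alice extends $x$ to a low-degree polynomial $f$ and sends its table of values many times. Bob fixes a few random points $p$. For every possible value of $f(p)$, he records how well the stream so far correlates with that value. With a $\frac14-\eps$ fraction of errors, the true values finish with average score at least $\frac12+2\eps$. The scores of the true value and a false value add up to at most $1$, so on average false values never reach $\frac12$.

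To find $x_a$, Bob list decodes the current copy along a curve through $a$ and $p$. Each candidate proposes values for both $f(a)$ and $f(p)$, and a wrong candidate is almost always wrong at $p$. Bob credits the proposed $f(a)$ with the score of the proposed $f(p)$, and writes a bit once its average credit exceeds $\frac12$. He can apply this rule safely from the first copy onward.

\subsection{The lower bound}

Cut the stream into blocks and the message into windows of $8s$ bits. Say that a block reveals a window if some memory state lets Bob write that window while reading the block. A state is much shorter than a window, so for a suitable $x$ a short block reveals few windows. Hence there is a shift $j$ for which few blocks $i$ reveal window $i+j$. Once those blocks are erased, Bob falls behind the schedule $i\mapsto i+j$ and cannot catch up.

\subsection{Linear functions}

Bob extends his own vector to a low-degree polynomial $g$, and multiplies the symbol received for $f(p)$ by $g(p)$. He now holds a noisy table of the low-degree polynomial $fg$, and he wants its sum over a grid. He sums out one variable at a time, by one Reed--Solomon decoding per line.

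\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. In the constructions, $\eps<\frac14$ is a fixed rational, $n$ is sufficiently large, and hidden constants may depend on $\eps$. Random choices with rational probabilities are simulated by coin flips, with total error $n^{-\omega(1)}$.

We write transmitted bits as $\pm1$. For $y,y'\in\{\pm1\}^N$ let $\ip{y}{y'}=\frac1N\sum_j y_jy'_j$. Words at relative distance $\delta$ have correlation $\ip{y}{y'}=1-2\delta$. Averaging $(1-y_j\psi_j)(1-y_j\psi'_j)\ge0$ over $j$ gives
\begin{equation}\label{eq:triangle}
\ip{y}{\psi}+\ip{y}{\psi'}\le 1+\ip{\psi}{\psi'}\qquad\text{for all }y,\psi,\psi'\in\{\pm1\}^N.
\end{equation}
We use Hoeffding's inequality in this form: the average of $v$ independent variables in $[-1,1]$ deviates from its mean by $\eta$ or more with probability at most $2e^{-\eta^2v/2}$.

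\subsection{Error-correcting codes}

Let $\F$ be a field of size $q$, a power of two, identified with $\F_2^{\log q}$ through a basis. Let $\F^*=\F\setminus\{0\}$. The \emph{Hadamard codewords} $\chi_c=((-1)^{c\cdot e})_{e\in\F_2^{\log q}}$, for $c\in\F$, form an orthonormal basis. Thus $\sum_c\ip{y}{\chi_c}^2=1$ for every $y\in\{\pm1\}^q$.

If $H\subseteq\F$ has size $k$, every function $H^d\to\F$ has a unique \emph{low-degree extension}, a polynomial on $\F^d$ of degree less than $k$ in each variable. Given access to the function, Lagrange's formula evaluates the extension at any point in time $\poly(k^d,q)$ and space $O(d\log q)$.

\begin{theorem}[Sudan~\cite{Sudan}; see also~\cite{STV}]\label{thm:sudan}
Let $1\le D<q$, let $T\subseteq\F\times\F$ have at most $N$ points, and let $\tau>\sqrt{2DN}$. At most $2N/\tau$ polynomials of degree at most $D$ pass through $\tau$ or more points of $T$. They can be listed deterministically in time $\poly(q)$.
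\end{theorem}

The next result is needed only for Theorem~\ref{thm:linear}.

\begin{theorem}[Berlekamp--Welch; see~\cite{GS92}]\label{thm:bw}
Given $y:\F\to\F\cup\{\bot\}$ and $D<q$, one can find in time $\poly(q)$ the polynomial of degree less than $D$, if there is one, whose agreements with $y$ outnumber its disagreements by more than $D$. Positions holding $\bot$ count as neither.
\end{theorem}

\section{A stream decodable code of near-quadratic length}\label{sec:upper}

Here we prove Theorem~\ref{thm:upper}. The scheme has two integer parameters, $\log^2n\le k\le n$ and $1\le r\le n$, which we choose at the end. Set
\[
\eta=\eps/3,\qquad d=\lceil\log n/\log k\rceil,\qquad D=2dk,\qquad R=\lceil 2n/(\eta r)\rceil .
\]
Let $q$ be the least power of two with $q-1>2D/\eta^4$. Since $d=o(\log n)$, we have $q\le k\log n$.

\subsection{The encoding}

Fix $H\subseteq\F$ of size $k$, and identify $[n]$ with the first $n$ points of $H^d$. Let $f$ be the low-degree extension of $x$, padded with zeros. Thus $f(a)=x_a\in\{0,1\}$ for $a\in[n]$.

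\begin{definition}
The encoding $\enc(x)$ consists of $R$ identical \emph{rounds}. Each round lists $\chi_{f(p)}$ for all $p\in\F^d$ in lexicographic order.
\end{definition}

\subsection{The decoder}

Fix a received word $z$ with at most a $\frac14-\eps$ fraction of errors. Let $z_i(p)\in\{\pm1\}^q$ be the block received for the point $p$ in round $i$. For $c\in\F$, define the \emph{weight} and the \emph{score}
\[
w_i(p,c)=\ip{z_i(p)}{\chi_c},\qquad S_i(p,c)=\frac1R\sum_{j\le i}w_j(p,c).
\]

A \emph{probe} is a triple $\pi=(p,u,\mu)\in\F^d\times\F^d\times\F^*$. A probe and an index $a\in[n]$ determine the curve
\[
\gamma(\lambda)=a+\frac{\lambda}{\mu}(p-a)+\lambda(\lambda-\mu)u,\qquad\text{for which }\gamma(0)=a\text{ and }\gamma(\mu)=p.
\]
Let $L_i(\gamma)$ be the list of polynomials of degree at most $D$ that pass through at least $\eta(q-1)$ points of
\[
T_i(\gamma)=\{(\lambda,c)\in\F^*\times\F:\ w_i(\gamma(\lambda),c)\ge\eta\}.
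\]
The squared weights of a block sum to $1$, so $|T_i(\gamma)|\le(q-1)/\eta^2$. By the choice of $q$, Theorem~\ref{thm:sudan} applies. It computes $L_i(\gamma)$ and gives $|L_i(\gamma)|\le2/\eta^3$.

\begin{definition}
The \emph{vote} of the probe $\pi$ in round $i$ for the statement $x_a=b$ is
\[
V_{i,a,b}(\pi)=\max\Bigl(\{0\}\cup\{S_i(p,h(\mu)):\ h\in L_i(\gamma),\ h(0)=b\}\Bigr)\in[0,1].
\]
\end{definition}

\begin{algorithm}[H]
\caption{The decoder for Theorem~\ref{thm:upper}}\label{alg:main}
\begin{algorithmic}[1]
\State Draw $v=\lceil\log^2n\rceil$ independent uniform probes $\pi_j=(p_j,u_j,\mu_j)$.
\For{$i=1,\dots,R$}
\State Let $I$ be the next $r$ unwritten indices, or all of them if fewer remain.
\State Read round $i$. Update $S_i(p_j,c)$ for all $j\in[v]$ and $c\in\F$, and store the blocks that lie on the curves determined by the probes and the indices in $I$.
\For{$a\in I$ in increasing order}
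\State If exactly one bit $b$ has $\frac1v\sum_jV_{i,a,b}(\pi_j)>\frac12$, write $b$. Otherwise go to the next round.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:upper}}

For uniform $p\in\F^d$, put $\bar w_i=\E_p\,w_i(p,f(p))$ and $\bar S_i=\E_p\,S_i(p,f(p))=\frac1R\sum_{j\le i}\bar w_j$. Then $\bar S_R=\ip{z}{\enc(x)}\ge\frac12+6\eta$.

Fix $a$ and draw a uniform probe. For each fixed $\mu$, the map from $(p,u)$ to the coefficients of $\lambda$ and $\lambda^2$ in $\gamma$ is a bijection. Hence $\gamma$ is \emph{independent of $\mu$}, and is a uniform curve of degree at most two with $\gamma(0)=a$. In particular, the points $\gamma(\lambda)$ for $\lambda\in\F^*$ are \emph{uniform and pairwise independent}. The polynomial $h^*=f\circ\gamma$ has degree at most $D$, with $h^*(0)=x_a$ and $h^*(\mu)=f(p)$.

\begin{claim}\label{clm:wrong}
In every round $i$, the wrong bit $b=1-x_a$ has $\E\,V_{i,a,b}\le\frac12-5\eta$.
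\end{claim}

\begin{proof}
Let $c\ne f(p)$. By~\eqref{eq:triangle}, $w_j(p,c)+w_j(p,f(p))\le1$ for $j\le i$. Also $w_j(p,f(p))\le1$ for $j>i$. Summing over $j$ gives
\begin{equation}\label{eq:score}
S_i(p,c)\le1-S_R(p,f(p)).
\end{equation}
Let $\mathcal C$ be the event that some $h\in L_i(\gamma)$ other than $h^*$ has $h(\mu)=h^*(\mu)$. Given $\gamma$, the list is fixed and $\mu$ is uniform in $\F^*$. Therefore
\[
\Pr[\mathcal C]\le\frac2{\eta^3}\cdot\frac D{q-1}\le\eta.
\]
Outside $\mathcal C$, every $h$ in the list with $h(0)=b$ has $h(\mu)\ne f(p)$. As the right side of~\eqref{eq:score} is nonnegative, we always have $V_{i,a,b}\le1-S_R(p,f(p))+\mathbf 1_{\mathcal C}$. Taking expectations gives $\E\,V_{i,a,b}\le1-\bar S_R+\eta\le\frac12-5\eta$.
\end{proof}

Call round $i$ \emph{good} if $\bar w_i\ge3\eta$ and $\bar S_i\ge\frac12+2\eta$. This notion is used only in the analysis.

\begin{claim}\label{clm:right}
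In every good round $i$, the correct bit has $\E\,V_{i,a,x_a}\ge\frac12+\eta$.
\end{claim}

\begin{proof}
Weights are at most $1$ and $\bar w_i\ge3\eta$, so at least a $2\eta$ fraction of the points $p'\in\F^d$ have $w_i(p',f(p'))\ge\eta$. Let $X$ count the points of $T_i(\gamma)$ that $h^*$ passes through. It is a sum of pairwise independent indicators, and $\E X\ge2\eta(q-1)$. By Chebyshev's inequality,
\[
\Pr[h^*\notin L_i(\gamma)]\le\Pr[X<\tfrac12\E X]\le\frac4{\E X}\le\frac2{\eta(q-1)}\le\eta.
\]
If $h^*\in L_i(\gamma)$, the vote is at least $S_i(p,f(p))$. Otherwise it is at least $0\ge S_i(p,f(p))-1$. Hence $\E\,V_{i,a,x_a}\ge\bar S_i-\eta\ge\frac12+\eta$.
\end{proof}

\begin{claim}\label{clm:many}
More than $\eta R$ rounds are good.
\end{claim}

\begin{proof}
Let $i_0\ge0$ be the last index with $\bar S_{i_0}<\frac12+2\eta$, where $\bar S_0=0$. Then $\sum_{i>i_0}\bar w_i>4\eta R$. The terms below $3\eta$ contribute at most $3\eta R$ in total. Every other term is at most $1$ and comes from a good round.
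\end{proof}

\paragraph{Correctness.}
The votes are defined for all $2nR$ triples $(i,a,b)$, whether or not the decoder computes them. By Hoeffding's inequality, all $2nR$ averages $\frac1v\sum_jV_{i,a,b}(\pi_j)$ differ from their means by less than $\eta$, except with probability $4nRe^{-\eta^2v/2}=n^{-\omega(1)}$. In that case no wrong bit is ever written, by Claim~\ref{clm:wrong}. Every good round writes all the bits indexed by $I$, by Claim~\ref{clm:right}. Since $\eta R\ge\lceil n/r\rceil$, Claim~\ref{clm:many} shows that all of $x$ is written.

\paragraph{Length, space and time.}
From $q\le k\log n$ and $d\le1+\log n/\log k$ we get
\[
m=Rq^{d+1}=O\bigl(k^3\,n^{2+\log\log n/\log k}/r\bigr)\le\poly(n).
\]
The decoder stores the probes, $vq$ scores and a few counters of $O(\log n)$ bits each, and at most $rvq$ blocks of $q$ bits. It computes the votes one at a time in $\poly(q)$ further space. As $v,q,\log n\le k^2$, the total is at most $rk^A$ for an absolute constant $A$. To decide whether to store an arriving block, it runs through the at most $rvq$ points on its curves. Thus both encoding and decoding take time $\poly(n)$.

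Finally, for $(\log n)^{3A}\le s\le n$ choose
\[
k=\bigl\lfloor\min\{s^{1/A},\,2^{\sqrt{\log n}}\}\bigr\rfloor,\qquad r=\lfloor s/k^A\rfloor .
\]
The space is at most $s$. Since $k=n^{o(1)}$, the length is at most $n^{2+\log\log n/\log k+o(1)}/s$. The ratio $\log\log n/\log k$ is $A/t+o(1)$ when $s=(\log n)^t$, and is $o(1)$ when $s=(\log n)^{\omega(1)}$. This proves Theorem~\ref{thm:upper} with $C=3A$ and $c=2A$. \qed

\section{Quadratic length is necessary}\label{sec:lower}

Here we prove Theorem~\ref{thm:lower}. The argument applies even if the decoder has unlimited time and knows its input position for free.

The success probabilities on the $2^n$ uncorrupted codewords sum to at most $2^m$, and each is at least $2^{-n/2}$. So $m\ge n/2$, which proves the theorem when $n<16s$. Otherwise let $B=\lfloor n/(16s)\rfloor\ge n/(32s)$. Cut the stream into $B$ consecutive \emph{blocks}, each of length at most $\ell=\lceil m/B\rceil\le2m/B$. Cut the first $16sB$ message positions into $2B$ consecutive \emph{windows} of length $8s$.

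Divide a run of the decoder into $B$ \emph{stages}. Stage $1$ begins when the run does, and stage $i>1$ begins just before the first bit of block $i$ is read. Each stage lasts until the next one begins or the run ends. A \emph{configuration} is a memory state together with the number of bits written so far, where this number is less than $n$. There are at most $n2^s\le2^{2s}$ configurations.

Let $y$ be any possible contents of block $i$. Define $L(i,y,u)$ to be the set of strings $g\in\{0,1\}^{8s}$ with the following property: from some configuration, with probability at least $2^{-2s}$, the decoder writes all of window $u$ during stage $i$ on input $y$, and fills it with $g$. Each configuration contributes at most $2^{2s}$ strings, so $|L(i,y,u)|\le2^{4s}$. These sets do not depend on the message. Say that $(i,y)$ \emph{reveals} window $u$ of $x$ if that window of $x$ lies in $L(i,y,u)$.

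\begin{lemma}\label{lem:reveal}
There is a message $x$ such that every pair $(i,y)$ reveals at most $\ell/s$ windows of $x$, and no pair with $y$ all zero reveals any.
\end{lemma}

\begin{proof}
Choose $x$ uniformly. A fixed pair reveals each window independently, with probability at most $2^{-4s}$. Recall that $2B\le n\le2^s$. Some all-zero pair reveals a window with probability at most $2B^22^{-4s}\le2^{-2s}$. For $h=\lfloor\ell/s\rfloor+1$, some pair reveals $h$ or more windows with probability at most
\[
B2^\ell\cdot(2B)^h2^{-4sh}\le2^{s+\ell-3sh}\le2^{-s}.
\]
The two bounds sum to less than $1$.
\end{proof}

Fix this $x$, and let $y_1,\dots,y_B$ be the blocks of $\enc(x)$. Together the pairs $(i,y_i)$ reveal at most $B\ell/s$ windows, counted with multiplicity. By averaging, there is a shift $j\in[B]$ such that $(i,y_i)$ reveals window $i+j$ for at most $\ell/s$ values of $i$. Replace those blocks by zeros, and call the result $z=z_1\cdots z_B$. This changes at most $\ell^2/s$ bits, and now no pair $(i,z_i)$ reveals window $i+j$.

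Consider a run that writes $x$ on input $z$. Let $i$ be the first stage at whose end window $i+j$ is complete; stage $B$ is one such stage. At the start of stage $i$, either $i=1$ and nothing has been written, or window $i+j-1$ is incomplete. In both cases, all of window $i+j$ is written, correctly, during stage $i$. For each fixed $i$ this event has probability less than $2^{-2s}$, whatever the configuration at the start of the stage, because $(i,z_i)$ does not reveal that window.

The decoder therefore succeeds on $z$ with probability less than $B2^{-2s}\le2^{-s}$. So $z$ must lie outside the decoding radius:
\[
\rho m\le\frac{\ell^2}s\le\frac{4m^2}{B^2s},\qquad\text{and hence}\qquad m\ge\frac{\rho B^2s}4\ge\frac{\rho n^2}{4096s}.
\]
This proves Theorem~\ref{thm:lower}. \qed

\section{Linear functions in near-linear length}\label{sec:linear}

Here we prove Theorem~\ref{thm:linear}. The scheme has one integer parameter $1\le d\le\log n$. Let $M$ be the power of two in $[2d/\eps,4d/\eps)$. Let $k$ be the least power of two with $k^d\log(Mk)\ge n$, and put $q=Mk$. For large $n$ we have $k\ge2$, so minimality gives $(k/2)^d\log(q/2)<n$. Therefore
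\begin{equation}\label{eq:params}
q=O(dn^{1/d})\qquad\text{and}\qquad q^d\log q\le2(8d/\eps)^dn.
\end{equation}

\subsection{The encoding}

Let $N=\lceil2\ln q/\eps^2\rceil$. Greedily choose words $\psi_c\in\{\pm1\}^N$, one for each $c\in\F$, with pairwise correlations at most $\eps$. This is possible because each chosen word rules out at most an $e^{-\eps^2N/2}\le1/q$ fraction of all words. The search takes time $2^N\poly(q)=\poly(n)$ and space $O(qN)$.

Fix $H\subseteq\F$ of size $k$. View $x$, padded with zeros, as a function $H^d\to\F$ with $\log q$ bits per symbol, and let $f$ be its low-degree extension.

\begin{definition}
The encoding lists $\psi_{f(p)}$ for all $p\in\F^d$ in lexicographic order, once.
\end{definition}

By~\eqref{eq:params}, its length is $O((8d/\eps)^dn)$.

\subsection{The decoder}

Fix a nonzero $\F_2$-linear map $\tau:\F\to\F_2$. The $q$ maps $c\mapsto\tau(\beta c)$, for $\beta\in\F$, are all the $\F_2$-linear forms on $\F$. So there is a function $g:H^d\to\F$ with
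\[
\ell\cdot x=\tau\Bigl(\sum_{a\in H^d}f(a)g(a)\Bigr).
\]
Bob can find any $g(a)$ from the corresponding $\log q$ entries of $\ell$ by trying all $\beta$. Write $g$ also for the low-degree extension, which he can evaluate anywhere.

For a prefix $\alpha\in\F^j$, where $0\le j\le d$, define
\[
P_\alpha=\sum_{a\in H^{d-j}}f(\alpha,a)\,g(\alpha,a).
\]
Bob wants $\tau(P_\emptyset)$. For $j<d$, the map $\lambda\mapsto P_{\alpha\lambda}$ is a polynomial of degree less than $2k$, and its sum over $H$ is $P_\alpha$.

Bob will produce a guess $Y_\alpha\in\F\cup\{\bot\}$ for each $P_\alpha$. Let $J(Y,c)$ be $1$ if $Y=c$, $0$ if $Y=\bot$, and $-1$ otherwise. If a function is applied to both $Y$ and $c$, leaving $\bot$ fixed, then $J$ does not decrease.

\begin{lemma}[Rounding]\label{lem:round}
Suppose a set of candidates has scores $\sigma(c)\le1$, with $\sigma(c)+\sigma(c')\le0$ whenever $c\ne c'$. If some candidate has positive score, let $Y$ be that candidate with probability equal to its score. In all other cases let $Y=\bot$. Then $\E\,J(Y,c)\ge\sigma(c)$ for every candidate $c$.
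\end{lemma}

\begin{proof}
At most one score is positive. If it belongs to $c$, the expectation is $\sigma(c)$. If it belongs to some $c'\ne c$, the expectation is $-\sigma(c')\ge\sigma(c)$. If there is none, the expectation is $0\ge\sigma(c)$.
\end{proof}

The guesses are made as follows.
\begin{itemize}
\item \textbf{At a point $p\in\F^d$.} Read the block $z(p)$, and give each $c\in\F$ the score $2\ip{z(p)}{\psi_c}-1-\eps$. The hypothesis of Lemma~\ref{lem:round} holds by~\eqref{eq:triangle}. Round, and multiply the result by $g(p)$ to get $Y_p$.
\item \textbf{At a shorter prefix $\alpha$.} Compute $Y_{\alpha\lambda}$ for each $\lambda\in\F$ in turn. Give each polynomial $h$ of degree less than $2k$ the score
\[
\frac1q\sum_{\lambda\in\F}J(Y_{\alpha\lambda},h(\lambda))-\frac{2k}q .
\]
The hypothesis of Lemma~\ref{lem:round} holds here too. Indeed, for $h\ne h'$ the sum $J(Y,h(\lambda))+J(Y,h'(\lambda))$ is at most $0$, except at the fewer than $2k$ points where $h$ and $h'$ agree, and there it is at most $2$. Theorem~\ref{thm:bw} finds the polynomial of positive score if it exists. Round, and sum the resulting polynomial over $H$ to get $Y_\alpha$.
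\end{itemize}
In both cases, a result of $\bot$ stays $\bot$. The recursion reads the blocks in the order they arrive. Bob runs $v=\lceil\log^2n\rceil$ independent copies of it in parallel, and outputs the majority of $\tau(Y_\emptyset)$ over the copies with $Y_\emptyset\ne\bot$.

\subsection{Proof of Theorem~\ref{thm:linear}}

Let $e_\alpha=\E\,J(Y_\alpha,P_\alpha)$. Apply Lemma~\ref{lem:round} to the true candidate, conditioning on the guesses $Y_{\alpha\lambda}$ in the second case. This gives
\[
e_p\ge2\ip{z(p)}{\psi_{f(p)}}-1-\eps,\qquad e_\alpha\ge\frac1q\sum_{\lambda\in\F}e_{\alpha\lambda}-\frac{2k}q .
\]
Unrolling the $d$ levels, and using $\ip{z}{\enc(x)}\ge\frac12+2\eps$ and $2dk/q\le\eps$, we obtain
\[
e_\emptyset\ge2\ip{z}{\enc(x)}-1-\eps-\frac{2dk}q\ge2\eps .
\]
By Hoeffding's inequality, correct copies outnumber incorrect ones except with probability $n^{-\omega(1)}$. The majority is then $\ell\cdot x$.

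Each copy stores $q$ guesses on each of $d$ levels, and needs $\poly(q,\log n)$ working space. By~\eqref{eq:params}, the total space is at most $(n^{1/d}\log n)^{A}$ for an absolute constant $A$. The time is polynomial in $n$ and the length.

For $s\ge(\log n)^{2A}$, choose $d=\lceil2A\log n/\log s\rceil$. Then the space is at most $s$. If $s=\Omega(n^\delta)$, then $d=O(1)$ and the length is $O(n)$. If $s=(\log n)^t$, then $8d/\eps\le\log n$, and the length is
\[
O\bigl(n(\log n)^d\bigr)=O\bigl(n^{1+2A/t}\log n\bigr)\le n^{1+3A/t}.
\]
This proves Theorem~\ref{thm:linear}. \qed

\end{document}
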